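\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fu}{\mathfrak u}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\cB}{\mathcal B}
\newcommand{\IP}[2]{\langle #1,#2\rangle}
\newcommand{\hf}{\tfrac12}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\rk}{rk}

\numberwithin{equation}{section}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[equation]{Definition}
\newtheorem{Example}[equation]{Example}

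\begin{document}

\title[Conformally Invariant Systems of Arbitrary Order]
{Special Values for Conformally Invariant Systems of Arbitrary Order
Associated to Maximal Parabolics of Quasi-Heisenberg Type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the irreducible conformally invariant systems of differential
operators, of every order, on every line bundle $\mathcal L_s\to G_0/Q_0$
with $Q_0$ a maximal parabolic subgroup of quasi-Heisenberg type. Each
system is determined by $s$ and its highest weight. This extends Kubo's
results on systems of first and second order.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about systems of differential operators whose joint
solution space is preserved by a simple Lie algebra. Let $\fg$ act by
first-order operators on the sections of a vector bundle. Following
Barchini, Kable, and Zierau \cite{BKZ09}, we say that pointwise
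independent operators $D_1,\dots,D_n$ form a \emph{conformally invariant
system} if each commutator $[X,D_i]$ with $X\in\fg$ is a combination of
the $D_j$ with smooth coefficients. We consider the line bundles
$\mathcal L_s\to G_0/Q_0$, $s\in\C$, attached to a maximal parabolic
subalgebra $\fq=\fl\oplus\fn$. A parameter $s$ for which a given system
is conformally invariant is a \emph{special value} of that system.

For $\fn$ a Heisenberg algebra, systems of order at most four were
constructed in \cite{BKZ08} and \cite{Kubo11}. Kubo \cite{Kubo12} took up
the maximal parabolics of \emph{quasi-Heisenberg type}, those with
$[\fn,[\fn,\fn]]=0$ and $\dim[\fn,\fn]>1$. He defined systems
$\Omega_1,\dots,\Omega_4$ by means of covariant maps, and found the special
values of the $\Omega_1$ system and of the $\Omega_2$ systems of types 1a
and 2. He settled the remaining second-order cases in \cite{Kubo14}.

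A conformally invariant system on $\mathcal L_s$ amounts to a homomorphism
into a scalar generalized Verma module (\cite{BKZ09}, \cite{Kubo13}).
Homomorphisms whose source is also scalar correspond to systems with a
single operator. Boe \cite{Boe} classified these for $\fn$ abelian, and
Matumoto \cite{Matumoto} did so for all maximal parabolics. For regular
integral infinitesimal character, Boe and Collingwood \cite{BC} allowed
arbitrary sources for a class of parabolics that includes those of real
rank one. The reducibility points of the scalar modules can also be
computed (see for instance \cite{BJ}), but they do not tell which systems
occur. To our knowledge the systems of higher order for quasi-Heisenberg
parabolics have not been classified.

The goal of this paper is to carry out that classification. We put no
restriction on the order or on $s$, and we do not assume that a system
comes from a covariant map.

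To describe the answer, we attach to an irreducible system a sum $\theta$
of positive roots, which records its highest weight. The problem depends
only on the part of the Dynkin diagram that supports $\theta$.
Theorem \ref{Thm:Main} says that $s$ and $\theta$ determine the system,
and that on its support the system is of one of three kinds.
\begin{enumerate}
\item[(I)] It is one of the single operators of Boe and Matumoto.
\item[(II)] The algebra is $\mathfrak{so}(2k+m)$ or $\mathfrak{sp}(2k+m)$,
with the $k$-th node marked, and $s\le k-1$ is an integer. There is one
system for each decomposition $k=a+b$ with $a,b\ge1$ that satisfies the
inequality and parity conditions (\ref{Eqn:Adm}).
\item[(III)] The algebra is exceptional, and the system lies in one of the
twelve infinite families of Table \ref{T:Main}.
\end{enumerate}
The theorem covers every maximal parabolic subalgebra of a classical Lie
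algebra. We do not treat the exceptional maximal parabolics whose
nilradical has three or more steps, and we do not give closed formulas
for the operators.

Our method does not compute commutators. We localize the generalized Verma
module on the flag variety and attach a number $h_x$ to each Schubert
cell. These numbers bound the number of systems from above and from below,
also at singular infinitesimal character (Propositions \ref{Prop:Upper}
and \ref{Prop:Lower}). The translation argument behind this is due to
Beilinson--Bernstein \cite{BB} and Vogan \cite{Vogan}, and the idea of
testing existence at a very singular parameter is taken from
\cite{Matumoto}. We then compute $h_x$ by passing to the fixed points of a
one-dimensional torus (Proposition \ref{Prop:Red}). This step is modeled
on hyperbolic localization \cite{Braden}.

The rest of the paper is arranged as follows. Section \ref{S:CIS} turns
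the problem into one about singular vectors. Section \ref{S:Loc} proves
the two bounds, and Section \ref{S:Bi} gives the formula for $h_x$. In
Section \ref{S:Cells} we find the cells with $h_x\neq0$. The special values
are determined in Section \ref{S:Values}. Appendix \ref{S:Data} contains
the root data for the exceptional algebras.

\section{Conformally Invariant Systems and Singular Vectors}\label{S:CIS}

In this section we fix notation, restate the problem algebraically, and
recall the classification of single operators.

\subsection{Singular vectors}

Let $G$ be a complex, simple, simply-connected group with Lie algebra
$\fg$, Borel subalgebra $\fh\oplus\fu$, and Weyl group $W$. Let
$\fq=\fl\oplus\fn$ be the maximal parabolic subalgebra defined by a simple
root $\alpha$, with grading $\fg=\bigoplus_j\fg(j)$. Capital letters denote
the corresponding subgroups, and bars denote opposites. Let $\varpi$ be the
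fundamental weight of $\alpha$, and normalize $\IP\alpha\alpha=2$. Then
$\deg\theta:=\IP\theta\varpi$ is the coefficient of $\alpha$ in $\theta$.
Define $c$ by $\rho=\rho_\fl+\frac c2\varpi$, and put
\[
M(t)=\mathcal U(\fg)\otimes_{\mathcal U(\fq)}\C_{t\varpi},
\qquad \xi=t\varpi+\rho .
\]

We use the conventions of \cite[Section 2]{Kubo12} for the real form
$G_0/Q_0$, the bundle $\mathcal L_s$ restricted to $\bar N_0$, the action
$\pi_s$ of $\fg$, and the right action $R$ of $\mathcal U(\bar\fn)$. Two
systems are \emph{equivalent} if they have the same span over
$C^\infty(\bar N_0)$. A conformally invariant system is \emph{irreducible}
if its span contains no smaller one. The next statement is essentially
contained in \cite{BKZ09}.

\begin{Prop}\label{Prop:Dict}
The equivalence classes of irreducible conformally invariant systems on
$\mathcal L_s$ correspond bijectively to the irreducible
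$\fl$-submodules of $M(-s)^\fn$.
\end{Prop}

\begin{proof}
The span of a conformally invariant system is stable under $\bar\fn$,
hence under left translation by $\bar N_0$. So the system is equivalent to
a list $R(u_1),\dots,R(u_n)$, and the span of the $u_i$ in
$\mathcal U(\bar\fn)$ is uniquely determined.

The functionals $D_e:f\mapsto(Df)(e)$ form a $\fg$-module under
$Y\cdot D_e=-D_e\circ\pi_s(Y)$. The map $u\otimes1\mapsto R(u)_e$
identifies $M(-s)$ with this module. For $Y\in\fq$ we have
$[\pi_s(Y),D]_e=s\varpi(Y)D_e+Y\cdot D_e$. By
\cite[Proposition 13]{BKZ09}, conformal invariance of a list $R(u_i)$ may
be tested at $e$. Thus it holds exactly when the $u_i\otimes1$ span a
$\fq$-submodule. Finally, $\fn$ acts by zero on an irreducible
finite-dimensional $\fq$-module.
\end{proof}

From now on $t=-s$.

\begin{Def}
Let $\mult_t(\theta)$ be the dimension of the space of $\fu$-invariant
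vectors of weight $t\varpi-\theta$ in $M(t)$. We call $\theta$
\textbf{singular at $t$} if $\theta\ne0$ and $\mult_t(\theta)\neq0$. A system
generated by such a vector is said to have \textbf{weight} $\theta$ and
\textbf{degree} $\deg\theta$.
\end{Def}

The degree is the order of the operators when derivatives along $\fg(-2)$
are counted twice. The case $\theta=0$ is the identity operator.

\begin{Lem}\label{Lem:Basic}
Let $\theta$ be singular at $t$, and write $\theta=v\varpi-\sigma$ with
$\sigma\perp\varpi$.
\begin{enumerate}
\item $\theta$ is a sum of positive roots, $v>0$, and $\sigma$ is
$\fl$-dominant.
\item We have $\IP{\xi-\theta}{\xi-\theta}=\IP\xi\xi$, that is,
\begin{equation}\label{Eqn:Cas}
\|\sigma\|^2+2\IP\sigma{\rho_\fl}=v(2t+c-v)\|\varpi\|^2 .
\end{equation}
In particular $t$ is real and $2t+c\ge v>0$.
\item There is a nonzero $U$-invariant polynomial on $\fn$ of weight
$-\theta$.
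\end{enumerate}
\end{Lem}

\begin{proof}
Part (1) is clear, and (2) compares eigenvalues of the Casimir element.
For (3), take the symbol of the singular vector in
$\operatorname{gr}M(t)=S(\fg/\fq)\otimes\C_{t\varpi}
=\C[\fn]\otimes\C_{t\varpi}$.
\end{proof}

\subsection{Subdiagrams}

The \emph{support} of $\theta$ is the set of simple roots that occur in it.

\begin{Lem}\label{Lem:Supp}
The support of a singular $\theta$ is connected and contains $\alpha$. If
$\theta$ is supported on a connected subdiagram $J\ni\alpha$, then
$\mult_t(\theta)$ is the same for $(\fg,\alpha)$ and for $(\fg_J,\alpha)$,
where $\fg_J$ is the simple subalgebra with diagram $J$.
\end{Lem}

\begin{proof}
The weight space of weight $t\varpi-\theta$ is obtained from the highest
weight vector by applying negative simple root vectors from the support.
A component of the support that misses $\alpha$ commutes with the other
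components and kills the highest weight vector. This proves the first
claim. The weight space lies in the module $M(t)$ for $\fg_J$, and the
positive simple root vectors outside $J$ kill it. This proves the second.
\end{proof}

We write $\mathcal T(i)$ for the diagram $\mathcal T$ with the node
$\alpha_i$ marked, in Bourbaki's numbering. We also use the names
\begin{align*}
\mathrm O(k,m)&:\quad \fg=\mathfrak{so}(2k+m),\quad m\ge3,\quad
 \alpha=\alpha_k,\quad \epsilon=-1,\\
\mathrm{Sp}(k,m)&:\quad \fg=\mathfrak{sp}(2k+m),\quad m\ge0\text{ even},\quad
 \alpha=\alpha_k,\quad \epsilon=+1.
\end{align*}
In these cases $\varpi=\varepsilon_1+\dots+\varepsilon_k$ and
$c=k+m+\epsilon$.

\emph{For the rest of the paper, $(\fg,\alpha)$ is either classical, with
any node marked, or isomorphic to one of}
\begin{equation}\label{Eqn:List}
F_4(4),\quad E_6(1),\quad E_6(2),\quad E_6(3),\quad E_7(1),\quad
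E_7(2),\quad E_7(6),\quad E_8(1).
\end{equation}
This class contains all maximal parabolics of quasi-Heisenberg type
\cite[Section 4]{Kubo12}, including $D_n(n-2)$ and $E_6(5)\cong E_6(3)$. It
is closed under passing to connected subdiagrams that contain $\alpha$, and
$\fg(j)=0$ for $|j|>2$ throughout. The types $E_6(1)$, $E_6(2)$, and
$E_7(1)$ are needed only as subdiagrams.

\subsection{Systems with one operator}

By (\ref{Eqn:Cas}), a singular multiple of $\varpi$ must equal
$(2t+c)\varpi$. It corresponds to an inclusion $M(-t-c)\subset M(t)$. For
any parabolic subalgebra, the space of homomorphisms between two scalar
generalized Verma modules has dimension at most one \cite{Lepowsky}.
Existence is decided by the following theorem, which we state for our
class.

\begin{Thm}[{\cite{Boe}, \cite[Sections 3 and 4]{Matumoto}}]
\label{Thm:Scalar}
Suppose that $-\varpi\in W\varpi$ and $u=2t+c>0$. Then $u\varpi$ is singular
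at $t$ exactly in the following cases.
\begin{enumerate}
\item $u\in\Z$, and the type is one of:
$\mathrm O(k,m)$ with $k\ge m$ and $k\equiv m \bmod 2$;
$\mathrm{Sp}(k,m)$ with $k\le m$ and $k$ even; $F_4(4)$; $E_7(6)$.
\item $u\in2\Z$, and the type is one of:
$A_{2k-1}(k)$; $B_k(k)$ with $k$ odd; $D_k(k)$ with $k$ even;
$\mathrm O(k,m)$ with $k<m$; $\mathrm{Sp}(k,m)$ with $k>m$;
$E_6(2)$; $E_7(1)$; $E_7(2)$; $E_8(1)$.
\end{enumerate}
\end{Thm}

The remaining values of $c$ that we need are as follows.
\[
\begin{array}{c|cccccccccc}
&A_{2k-1}(k)&B_k(k)&D_k(k)&F_4(4)&E_6(2)&E_6(3)&E_7(1)&E_7(2)&E_7(6)&E_8(1)\\
\hline
c&2k&2k&2k-2&11&11&9&17&14&13&23
\end{array}
\]

\section{Localization of the Modules $M(t)$}\label{S:Loc}

The purpose of this section is to bound $\mult_t(\theta)$ in terms of
numbers that depend only on $t$ modulo $\Z$. By Lemma \ref{Lem:Basic} we
may assume that $t$ is real and $t\ge-c/2$. For standard facts on
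$\cD$-modules we refer to \cite{HTT}.

\subsection{The modules $\cM_t$}

Let $X=G/\bar Q$, with base point $o$. Let $\cO(1)$ be the line bundle
whose sections form the irreducible module $V$ of highest weight $\varpi$,
and let $\cD_t$ be the sheaf of differential operators twisted by $\cO(t)$.

The letters $x$ and $y$ always denote minimal length representatives of
$W/W_\fl$. The Schubert cell $X_x=Uxo$ has codimension $\ell(x)$, and its
conormal space at $xo$ is $\fn_x=\fu\cap x\bar\fn$. It is closed in the
chart $xNo$, which is the set where the extremal vector $v_{x\varpi}\in V$
does not vanish. Put
\begin{equation}\label{Eqn:Theta}
\eta_x=\varpi-x\varpi,\qquad
\theta_x(t)=\xi-x\xi=t\eta_x+\sum_{\beta\in\Delta(\fn_x)}\beta,\qquad
d_x(t)=\deg\theta_x(t).
\end{equation}
Let $j:X_e\to X$ be the inclusion of the open cell.

For $t\ge0$ the weight $\xi$ is regular and dominant. The localization
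theorem (\cite{BB}; see \cite{BoBr}, \cite{HP} for partial flag varieties)
says that $\mathcal U(\fg)\to\Gamma(\cD_t)$ is then onto, and that $\Gamma$
is an equivalence from quasi-coherent $\cD_t$-modules to
$\Gamma(\cD_t)$-modules. The kernel of $\mathcal U(\fg)\to\Gamma(\cD_t)$ is
the annihilator of $\Gamma(X_e,\cO(t))$, which is the dual $M(t)^\vee$ in
category $\cO$. This ideal is prime, so it is the annihilator of a
composition factor. It is therefore stable under the transpose
anti-automorphism, and it kills $M(t)$ too. Hence $M(t)=\Gamma(\cM_t)$ for a
$U$-equivariant holonomic $\cD_t$-module $\cM_t$. For $-c/2\le t<0$ we
define $\cM_t=\cM_{t+1}(-1)$ recursively.

\begin{Lem}\label{Lem:Transl}
For $t\ge-c/2$, the functor $\Gamma$ is exact on quasi-coherent
$\cD_t$-modules, $\Gamma(\cM_t)=M(t)$, and $\cM_{t+1}\cong\cM_t(1)$.
Moreover $\cM_0\cong j_!\cO_{X_e}$.
\end{Lem}

\begin{proof}
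Let $\mathcal F$ be a $\cD_{t+1}$-module. The sheaf $\mathcal F\otimes V^*$
has a $\fg$-stable filtration with quotients
$\mathcal F\otimes\mathcal E_\nu$. Here $\nu$ runs over the $\fl$-highest
weights of $V^*$, and $\mathcal E_\nu$ is the corresponding irreducible
homogeneous bundle. Write $\nu=v\varpi+\sigma$ with $\sigma\perp\varpi$. The
Casimir element acts on $\mathcal F\otimes\mathcal E_\nu$ by
\[
(t+\tfrac c2+1+v)^2\|\varpi\|^2+\|\rho_\fl+\sigma\|^2-\|\rho\|^2 .
\]
We have $v\ge-1$, with equality only for the single constituent
$\nu=-\varpi$. So the eigenvalue for $\nu=-\varpi$ is strictly smaller than
all the others. Thus $\mathcal F(-1)$ is a generalized eigenspace, and so a
direct summand, of $\mathcal F\otimes V^*$. By descending induction on
$t$, higher cohomology vanishes.

The same computation shows that the corresponding generalized eigenspace
of $M(t+1)\otimes V^*$ is $M(t)$. Hence $\Gamma(\cM_{t+1}(-1))=M(t)$, which
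gives the next two assertions.

The module $\cM_0$ has $\cO_X$ as its only simple quotient. It has the same
composition factors as $j_*\cO$, and so as $j_!\cO$. Therefore the
adjunction map $j_!\cO\to\cM_0$ is onto, and it is bijective because the
lengths agree.
\end{proof}

On the open set $X\setminus(\overline{X_x}\setminus X_x)$, let
$\cB_x=\mathcal H^{\ell(x)}_{X_x}(\cO(t))$ be the module of delta functions
along $X_x$. It is filtered by the order of normal derivatives, with
quotients
\begin{equation}\label{Eqn:Gr}
S^i(\mathcal N)\otimes\det\mathcal N\otimes\cO(t)|_{X_x},\qquad i\ge0,
\end{equation}
where $\mathcal N$ is the normal bundle. For $i=0$ this is a line bundle
whose $U$-invariant section has weight $t\varpi-\theta_x(t)$. All other
weights of $\Gamma(\cB_x)$ are obtained from this one by subtracting
positive roots.

By Kashiwara's theorem, a $U$-equivariant coherent $\cD_t$-module on this
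open set with support in $X_x$ is a direct sum of copies of $\cB_x$. In
particular, the local sections of $\cM_t$ supported on $X_x$ form a module
$\cB_x^{\oplus h_x(t)}$. This defines $h_x(t)$. By Lemma \ref{Lem:Transl},
$h_x(t+1)=h_x(t)$. For integral $t$ we simply write $h_x$.

\begin{Lem}\label{Lem:Dom}
If $h_x(t)\ne0$, then $x\varpi$ is $\fl$-dominant and $t\eta_x$ lies in the
root lattice.
\end{Lem}

\begin{proof}
Let $\mathcal K\subset\cM_t$ be the subsheaf killed by the ideal of
$\overline{X_x}$. Over $X_x$ it has a nonzero $\fu$-invariant section of
weight $t\varpi-\theta_x(t)$. The restriction of $v_{x\varpi}$ to
$\overline{X_x}$ is $U$-invariant and vanishes exactly off $X_x$. Hence
$\Gamma(X_x,\mathcal K)=\varinjlim_n\Gamma(X,\mathcal K(n))$ as
$\fu$-modules, the maps being multiplication by $v_{x\varpi}$. It follows
that $\mult_{t+n}(\theta_x(t+n))\ne0$ for all large $n$. So
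$-\theta_x(t)-n\eta_x$ is $\fl$-dominant and lies in the root lattice for
all large $n$.
\end{proof}

\subsection{Upper and lower bounds}

Let $I_x(\delta)$ be the space of $(\fu\cap x\bar\fq)$-invariant
polynomials on $\fn_x$ of weight $-\delta$. Note that $I_x(0)=\C$.

\begin{Prop}\label{Prop:Upper}
We have
$\mult_t(\theta)\le\sum_x h_x(t)\dim I_x\big(\theta-\theta_x(t)\big)$.
\end{Prop}

\begin{proof}
List the representatives $x_1,x_2,\dots$ by increasing length. Then
$X^i=X_{x_1}\cup\dots\cup X_{x_i}$ is open, and $X_{x_i}$ is closed in it.
Let $S_i$ be the space of $\fu$-invariant sections of $\cM_t$ of weight
$t\varpi-\theta$ that vanish on $X^{i-1}$. With $x=x_i$, restriction to
$X^i$ embeds $S_i/S_{i+1}$ in $(\Gamma(\cB_x)^\fu)^{\oplus h_x(t)}$.

Now pass to the quotients (\ref{Eqn:Gr}). A $\fu$-invariant section of
such a bundle is determined by its value at $xo$. That value is fixed by
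the isotropy algebra $\fu\cap x\bar\fq$, and it lies in
$\C[\fn_x]\otimes\C_{t\varpi-\theta_x(t)}$.
\end{proof}

If $x\varpi$ is $\fl$-dominant, then $X_x$ is open in the orbit $Qxo$, and
every $Q$-orbit arises in this way. For two such elements we write $y>x$ if
$y\neq x$ and $X_y\subset\overline{X_x}$. In that case $\eta_y-\eta_x$ is a
sum of positive roots. Also $\deg\eta_y>\deg\eta_x$, because two distinct
$\fl$-dominant weights of the same length cannot differ by a sum of
positive roots of $\fl$.

\begin{Prop}\label{Prop:Lower}
Let $t\ge-c/2$ be an integer. Suppose that $x\varpi$ and $-\theta_x(t)$ are
$\fl$-dominant, and that $d_y(t)>d_x(t)$ for all $y>x$. Then
$\mult_t(\theta_x(t))\ge h_x$.
\end{Prop}

\begin{proof}
As $t$ is an integer, $\cM_t$ is $Q$-equivariant. Let $O=Qxo$, and let
$\iota$ be the inclusion of $X\setminus(\overline O\setminus O)$. Let
$\mathcal F\subset\cM_t$ be the submodule of sections supported on
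$\overline O$, and put $\mathcal F'=\iota_*\iota^*\mathcal F$ (the underived
direct image).

The stabilizer $Q\cap x\bar Qx^{-1}$ is connected. So by Kashiwara's
theorem the part of $\iota^*\mathcal F$ killed by the ideal of $O$ is a sum
of $h_x$ copies of the equivariant line bundle on $O$ with weight
$t\varpi-\theta_x(t)$ at $xo$. This line bundle is pulled back from the flag
variety $L/(L\cap x\bar Qx^{-1})$. By the Borel--Weil theorem it has a
nonzero $U$-invariant section of weight $t\varpi-\theta_x(t)$. We obtain
$h_x$ independent vectors of that weight in $\Gamma(\mathcal F')^\fu$.

The kernel and cokernel of $\mathcal F\to\mathcal F'$ are holonomic,
$Q$-equivariant, and supported on $\overline O\setminus O$. Each of their
composition factors has support $\overline{X_y}$ for some $y>x$. The global
sections of such a factor embed in a sum of copies of $\Gamma(\cB_y)$, so
their weights $t\varpi-\theta$ satisfy $\deg\theta\ge d_y(t)>d_x(t)$. Since
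$\Gamma$ is exact, $\Gamma(\mathcal F)\to\Gamma(\mathcal F')$ is bijective
on the weight spaces with $\deg\theta\le d_x(t)$. Our $h_x$ vectors
therefore lift to $\fu$-invariant vectors in
$\Gamma(\mathcal F)\subset M(t)$.
\end{proof}

\section{Parabolic Subalgebras and Bigradings}\label{S:Bi}

In this section we reduce the computation of $h_x$, for integral $t$, to
Theorem \ref{Thm:Scalar} for a smaller algebra.

\subsection{The slice}

Fix $x$ with $x\varpi$ $\fl$-dominant. Let $\fg_{i,j}$ be the sum of the
weight spaces of $\fg$ whose weights $\beta$ satisfy $\IP\beta\varpi=i$ and
$\IP\beta{x\varpi}=j$. Then
\[
\fn_x=\fg_{1,-1}\oplus\fg_{1,-2}\oplus\fg_{2,-1}\oplus\fg_{2,-2}.
\]
Put
\[
\chi=\varpi+x\varpi,\qquad \fg^\chi=\bigoplus_i\fg_{i,-i}.
\]
This is a Levi subalgebra, with group $G^\chi$ and Weyl group $W^\chi$. We
mark the simple roots of $\fg^\chi$ that are not orthogonal to $\varpi$.
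Since $\varpi=\frac12(\chi+\eta_x)$ and $x\varpi=\frac12(\chi-\eta_x)$, we
have $x\varpi\in W^\chi\varpi$ if and only if $\eta_x$ is in the span of the
roots of $\fg^\chi$ and $\varpi$ restricts to a self-dual weight of
$[\fg^\chi,\fg^\chi]$.

The orbit $S=\bar Nxo$ is a transversal slice to $X_x$, and the chart $xNo$
is the product $(U\cap xNx^{-1})\times S$. A point of $S$ is written
uniquely as
\[
\exp(A+B+C+Z)\,xo,\qquad
A\in\fg_{-1,1},\ B\in\fg_{-1,2},\ C\in\fg_{-2,1},\ Z\in\fg_{-2,2}.
\]
Let $n=\dim S$ and $Y=S\cap X_e$. Then $Y=\{f\ne0\}$ for the polynomial
$f=v_\varpi/v_{x\varpi}$, which has weight $\eta_x$.

By Lemma \ref{Lem:Transl} and the Riemann--Hilbert correspondence, $h_x$ is
the dimension of $H^0$ of the costalk of $j_!\C_Y[n]$ at $xo$. The center
of $L$ preserves $Y$ and contracts $S$ to $xo$. For a contracting action
the costalk equals the compactly supported cohomology (see
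\cite{Braden}). Hence
\begin{equation}\label{Eqn:Hc}
h_x=\dim H^n_c(Y).
\end{equation}

Let $\mathcal T$ be a connected diagram, with one or more marked nodes,
whose parabolic is conjugate to its opposite. Let $h(\mathcal T)$ be the
number (\ref{Eqn:Hc}) for the zero-dimensional Schubert cell, so that $Y$
is the intersection of two opposite open cells. By localization at the
weight $0$, this is the dimension of the space of homomorphisms from the
scalar generalized Verma module of highest weight $-2\rho(\fn)$ to that of
highest weight $0$. Thus $h(\mathcal T)\le1$. If one node is marked,
$h(\mathcal T)$ is given by Theorem \ref{Thm:Scalar} with $u=c$. We need
one more value.

\begin{Lem}\label{Lem:TypeA}
For $l\ge2$ we have $h(A_l(1,l))=1$.
\end{Lem}

\begin{proof}
Here $Y=\{(z,u,v)\in\C\times\C^{l-1}\times\C^{l-1}:z(z-u\cdot v)\ne0\}$ and
$n=2l-1$. The closed part $u=0$ is $\C^*\times\C^{l-1}$, so it has
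$H_c^{n-1}=0$. The open part is an affine $\C^{l-2}$-bundle over
$(\C^{l-1}\setminus0)\times(\C^*)^2$, so it has $H^n_c\neq0$. Hence
$H_c^n(Y)\ne0$.
\end{proof}

\subsection{Reduction to $\fg^\chi$}

For $B\in\fg_{-1,2}$ put
\[
\kappa(B)=\rk\big(\ad B:\fg_{0,-1}\to\fg_{-1,1}\big)
+\rk\big((\ad B)^2:\fg_{0,-2}\to\fg_{-2,2}\big).
\]

\begin{Prop}\label{Prop:Red}
Suppose that, for every integer $i$,
\begin{equation}\label{Eqn:Hyp}
\{B\ne0:\kappa(B)\le i\}\ \text{ is empty or has dimension less than } i.
\end{equation}
If $x\varpi\notin W^\chi\varpi$, then $h_x=0$. Otherwise
$h_x=\prod h(\mathcal T)$, where $\mathcal T$ runs over the components of
the diagram of $\fg^\chi$ that carry a mark.
\end{Prop}

\begin{proof}
Let $\pi:Y\to\fg_{-1,2}$ be the coordinate $B$. We first show that the open
set $\{B\ne0\}$ of $Y$ has $H_c^n=H_c^{n+1}=0$.

The group $L\cap x\bar Qx^{-1}$ acts on $Y$. For $g_1\in\fg_{0,-1}$, the
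element $\exp g_1$ fixes $B$ and sends $A$ to $A+[g_1,B]$. For
$g_2\in\fg_{0,-2}$, the Campbell--Hausdorff formula in the two-step group
$\bar N$ shows that $\exp g_2$ fixes $A$ and $B$ and sends $Z$ to
$Z+\frac12[B,[B,g_2]]$.

Fix $B_0\ne0$. Choose a complement $\mathfrak a_1$ to the kernel and a
complement $\mathfrak c_1$ to the image of
$\ad B_0:\fg_{0,-1}\to\fg_{-1,1}$. Choose $\mathfrak a_2$ and
$\mathfrak c_2$ in the same way for $(\ad B_0)^2$. For $B$ in an affine
neighborhood $E_0$ of $B_0$, the map $(\ad B)^i$ still sends
$\mathfrak a_i$ isomorphically onto a complement of $\mathfrak c_i$. Let
\[
Y'=\{B\in E_0,\ A\in\mathfrak c_1,\ Z\in\mathfrak c_2,\ f\ne0\}.
\]
Then $(g_1,g_2,y')\mapsto\exp(g_1)\exp(g_2)y'$ is an isomorphism
$\mathfrak a_1\times\mathfrak a_2\times Y'\to\pi^{-1}(E_0)$ over $E_0$. The
variety $Y'$ is smooth and affine of dimension $n-\kappa(B_0)$. By Artin's
theorem \cite[4.1.2]{BBD}, the direct image with proper support under an
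affine morphism is left exact for the perverse $t$-structure. Therefore
$\mathcal K=R\pi_!\C_Y[n]$ lies in perverse degrees $\ge\kappa(B_0)$ over
$E_0$.

Let $E=\fg_{-1,2}\setminus0$. By (\ref{Eqn:Hyp}), the perverse sheaf
${}^p\!H^i(\mathcal K)|_E$ has support of dimension at most $i-1$. So its
cohomology sheaves lie in degrees $\ge1-i$. The center of $L$ acts on $B$
by scalars, so these sheaves are locally constant on the punctured lines
$\C^*B$. Hence they have no nonzero sections with compact support. It
follows that $H^l_c(E,{}^p\!H^i(\mathcal K))=0$ for $l+i\le1$. Thus
$H^0_c(E,\mathcal K)=H^1_c(E,\mathcal K)=0$, as claimed.

Consequently $H^n_c(Y)=H^n_c(\pi^{-1}(0))$. The weights of $f$, $A$, and $Z$
are orthogonal to $\chi$, while all weights of $C$ have the same nonzero
product with $\chi$. So $f$ does not involve $C$ when $B=0$, and
\[
\pi^{-1}(0)=Y^0\times\fg_{-2,1},\qquad Y^0=Y\cap\{B=C=0\}.
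\]
A point of $Y^0$ lies in $G^\chi xo$. It is also a point of $No$ fixed by
the one-parameter subgroup in the direction $\chi$, so it lies in
$G^\chi o$. Hence $Y^0$ is empty unless $x\varpi\in W^\chi\varpi$.

Suppose that $w\varpi=x\varpi$ with $w\in W^\chi$. Then $w$ fixes $\chi$, so
it interchanges $\varpi$ and $x\varpi$. Composing with a Chevalley
automorphism, we get an automorphism of $\fg$ that induces
\begin{equation}\label{Eqn:Swap}
\fg_{i,j}\cong\fg_{-j,-i}.
\end{equation}
In particular $n=\dim Y^0+2\dim\fg_{-2,1}$, and so
$h_x=\dim H_c^{\dim Y^0}(Y^0)$. Now $Y^0$ is the intersection of the two
opposite open cells of $G^\chi o$. It is a product of smooth affine
varieties, one for each marked component. Each factor has no compactly
supported cohomology below its dimension, so the K\"unneth formula
completes the proof.
\end{proof}

\section{Special Cells}\label{S:Cells}

Our next task is to find the cells that contribute to
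Proposition \ref{Prop:Upper} when $\theta$ has full support.

\begin{Def}
We call $x$ a \textbf{candidate} if $x\varpi$ is $\fl$-dominant,
$x\varpi\ne-\varpi$, and $\eta_x$ has full support. A candidate is
\textbf{special} if $h_x(t)\neq0$ for some $t$.
\end{Def}

Listing the $\fl$-dominant elements of $W\varpi$ shows that there are no
candidates in types $A_n(k)$, $B_n(n)$, $C_n(n)$, $D_n(n)$, and $E_6(1)$.
The candidates in the other types are listed in the two subsections below.
For none of them is $\eta_x$ a proper multiple of a vector in the root
lattice. So by Lemma \ref{Lem:Dom}, a candidate has $h_x(t)=0$ unless
$t\in\Z$.

\subsection{Classical algebras}

Consider type $\mathrm O(k,m)$ or $\mathrm{Sp}(k,m)$. We write weights in
the basis $\varepsilon_i$, put a bar after the $k$-th coordinate, and use
exponents for repeated entries. The candidates are given by
\[
x\varpi=(0^a,(-1)^b\mid1^a,0,\dots,0),\qquad
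a,b\ge1,\quad a+b=k,\quad m':=m-2a\ge0 .
\]
In the orthogonal case with $m'=0$ the last entry may also be $-1$; a
diagram automorphism reduces this to the displayed case. Summing the roots
of $\fn_x$ gives
\begin{equation}\label{Eqn:ab}
\theta_x(t)=(p^a,q^b\mid(-p)^a,0,\dots,0),\qquad
p=t+k,\quad q=2t+m+b+\epsilon .
\end{equation}
Note that
\begin{equation}\label{Eqn:pq}
q-2p=m'-b+\epsilon,\qquad 2t+c=q+a .
\end{equation}
If $y$ is the candidate with parameters $(a-i,b+i)$, then
$d_y(t)-d_x(t)=i(q-p)+i(b+i)$. Every $y>x$ has this form with $i>0$,
provided we allow $i=a$ for $y\varpi=-\varpi$. Therefore
\begin{equation}\label{Eqn:Applies}
\text{the hypotheses of Proposition \ref{Prop:Lower} hold whenever
$t\in\Z$ and $q\ge p\ge1$.}
\end{equation}

\begin{Prop}\label{Prop:Class}
The candidate with parameters $(a,b)$ has $h_x=1$ if
\begin{equation}\label{Eqn:Adm}
\begin{cases}
b=m-2a,\ \text{ or }\ m-2a-b\text{ is positive and odd},
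 &\text{in type }\mathrm O(k,m),\\
b=m-2a+1,\ \text{ or }\ b\le m-2a\text{ and $b$ is even},
 &\text{in type }\mathrm{Sp}(k,m),
\end{cases}
\end{equation}
and $h_x=0$ otherwise.
\end{Prop}

\begin{proof}
Suppose first that $b\le m'+\frac12(1+\epsilon)$. The space $\fg_{-1,2}$
consists of $a\times b$ matrices $B$. The space $\fg_{0,-1}$ consists of
pairs $(g,g')$ of $b\times a$ and $m'\times a$ matrices, and up to sign
$\ad B$ sends $(g,g')$ to $(Bg,g'B)$. The space $\fg_{0,-2}$ consists of the
$a\times a$ matrices with $g^T=\epsilon g$, and $(\ad B)^2g$ is a nonzero
multiple of $B^TgB$. So for $B$ of rank $l\ge1$,
\[
\kappa(B)=l(a+m')+\hf l(l+\epsilon).
\]
This increases with $l$. The matrices of rank at most $l$ form a variety
of dimension $l(a+b-l)$, and
\[
\kappa(B)-l(a+b-l)=l\big(m'-b+l+\hf(l+\epsilon)\big)\ge1 .
\]
Hence (\ref{Eqn:Hyp}) holds.

We have $\chi=(1^a,0^b\mid1^a,0,\dots,0)$ and $x\varpi\in W^\chi\varpi$. The
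marked diagram of $\fg^\chi$ is $A_{2a-1}(a)$ together with
$\mathrm O(b,m')$ or $\mathrm{Sp}(b,m')$. Here $\mathrm O(1,1)$,
$\mathrm O(1,2)$, and $\mathrm O(2,2)$ stand for $A_1$, $A_1+A_1$, and
$A_3(1,3)$. The assertion now follows from Proposition \ref{Prop:Red},
Theorem \ref{Thm:Scalar}, and Lemma \ref{Lem:TypeA}.

Now suppose that $b>m'+\frac12(1+\epsilon)$, and assume $h_x\ne0$. Choose
$t$ so that $p=b-m'-\epsilon$. Then $q=p\ge1$ by (\ref{Eqn:pq}). By
(\ref{Eqn:Applies}) and Lemma \ref{Lem:Basic}(3), there is a nonzero
$U$-invariant polynomial $P$ on $\fn$ of weight
$((-p)^k\mid p^a,0,\dots,0)$. It is invariant under $SL(k)$ and $N$. Under
the stabilizer in $SO(m)$ or $Sp(m)$ of a certain isotropic $a$-plane
$\Xi$, it transforms by the character $g\mapsto\det(g|_\Xi)^p$.

Write a point of $\fn$ as $(T,T')$, where $T:\C^m\to\C^k$ is linear and
$T'$ lies in $\wedge^2\C^k$ or $S^2\C^k$. Since $k>m-a$, for generic $T$ the
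kernel $K$ satisfies $\dim K<a$ and $K\cap\Xi=0$. Pick $0\neq w\in\Xi\cap
K^\perp$. As $w\notin K$, there is an isotropic $w'\in K^\perp$ with
$(w,w')=1$. For $z\in\C^*$, let $g$ multiply $w$ by $z$, multiply $w'$ by
$z^{-1}$, and fix their orthogonal complement. Then $g$ fixes $K$
pointwise, preserves $\Xi$, and has $\det(g|_\Xi)=z$.

Choose $g'\in SL(k)$ that acts on $\operatorname{im}T\cong\C^m/K$ as $g$
does, and trivially on a complement. The pair $(g',g)$ fixes $T$. It changes
$T'$ by an element of $(\operatorname{im}T)\cdot\C^k=[\fg(1),T]$, and this
change can be undone by an element of $N$. Hence $P(T,T')=z^pP(T,T')$ for
all $z$. So $P=0$, a contradiction.
\end{proof}

For a classical special $x$ we put $t_x=1-k$. By (\ref{Eqn:pq}) and
(\ref{Eqn:Adm}), we have $q\ge2p-1\ge p\ge1$ for $t\ge t_x$.

\subsection{Exceptional algebras}

The candidates are listed in Table \ref{T:Data} of Appendix \ref{S:Data}.
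That table also gives an integer $t_x$ for each row with $h_x=1$.

\begin{Prop}\label{Prop:Exc}
The numbers $h_x$ are as stated in Table \ref{T:Data}.
\end{Prop}

\begin{proof}
Consider first a row without a dagger. Let $r=\dim\fg_{-1,2}$, and let
$\kappa_0$ be the least rank of $\ad B$ on $\fg_{0,-1}$ over the root vectors
$B\in\fg_{-1,2}$. Any nonzero $B$ degenerates to a root vector under the
maximal torus and scaling, so $\kappa(B)\ge\kappa_0$. The table shows that
$\kappa_0>r$. Hence (\ref{Eqn:Hyp}) holds.

In the rows with $A_4(2)$ or $A_5(2)$, the restriction of $\varpi$ is not
self-dual, and so $h_x=0$. In the other rows it is self-dual and the roots
of $\fg^\chi$ span $\chi^\perp$, so $h_x=\prod h(\mathcal T)$. By
Theorem \ref{Thm:Scalar} and Lemma \ref{Lem:TypeA}, all factors that occur
equal $1$, except that $h(D_5(2))=h(E_6(2))=0$ because $c=7$ and $c=11$ are
odd.

The two rows with a dagger belong to $E_7(6)$, where
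$[\fl,\fl]=\mathfrak{so}(10)\oplus\mathfrak{sl}(2)$. In the notation of the
appendix, the first has $\theta_x(-1)=[28;0^5;14]$, and the elements $y>x$
have $d_y(-1)\in\{33,44\}$. The second has $\theta_x(-4)=[12;0^5;6]$, and
$d_y(-4)=20$ for $y>x$. Assume $h_x\ne0$. Then
Proposition \ref{Prop:Lower} and Lemma \ref{Lem:Basic}(3) give an irreducible
$\fl$-module $F\subset\C[\fn]^N$ on which $\mathfrak{so}(10)$ acts trivially
and $\mathfrak{sl}(2)$ does not.

Twice the grading of $E_7(6)$ is the Dynkin grading of the nilpotent orbit
$2A_2$, whose reductive centralizer is $\fg_2\oplus\mathfrak{sl}(2)$
\cite[Section 13.1]{Carter}. So a generic $e\in\fg(1)$ has a dense
$Q$-orbit in $\fn$, and its centralizer in $\fl$ is
$\fl_e\cong\fg_2\oplus\mathfrak{sl}(2)$. Suppose that
$\fl_e\subset\mathfrak{so}(10)$. Then $\C^{10}$ restricts to
$\C^7\oplus\C^3$, and a half-spin module restricts to
$(\C^7\oplus\C)\otimes\C^2$. The latter has no invariants, which contradicts
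$[\fl_e,e]=0$. Hence $\fl_e$ projects onto the factor $\mathfrak{sl}(2)$ of
$\fl$. But evaluation at $e$ is a nonzero $\fl_e$-invariant functional on
$F$. This is impossible.
\end{proof}

We record what will be used below.

\begin{Lem}\label{Lem:Summary}
Let $x$ be special. Then $h_x=1$ and $x\varpi\in W^\chi\varpi$. For each
integer $t\ge t_x$ the hypotheses of Proposition \ref{Prop:Lower} hold. If
$x'\ne x$ is also special and $t\ge\max(t_x,t_{x'})$, then
$d_x(t)\neq d_{x'}(t)$.
\end{Lem}

\begin{proof}
The first assertion was shown above. For classical algebras the rest
follows from (\ref{Eqn:Applies}) and the formula before it. For exceptional
algebras, Table \ref{T:Data} shows that $t_x>-c/2$ and that
$-\theta_x(t_x)$ is $\fl$-dominant. It also shows that $d_y(t_x)>d_x(t_x)$
whenever $\deg\eta_y>\deg\eta_x$ and either $y$ is a candidate or
$y\varpi=-\varpi$; in the last case $d_y(t)=(2t+c)\|\varpi\|^2$. These
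statements persist when $t$ increases. Finally, distinct special elements
have distinct values of $\deg\eta_x$.
\end{proof}

\section{The Special Values}\label{S:Values}

We now show that only constant polynomials contribute to
Proposition \ref{Prop:Upper}. The classification then follows in
Theorem \ref{Thm:Main}.

\subsection{Vanishing of the higher terms}

\begin{Lem}\label{Lem:Const}
Let $x$ be special and $t\in\Z$. Let $\theta$ be singular at $t$ with full
support, and put $\delta=\theta-\theta_x(t)$. If $I_x(\delta)\ne0$, then
$\delta=0$ and $t\ge t_x$.
\end{Lem}

\begin{proof}
We begin by showing that $[\fg_{1,0},e]=\fg_{2,-1}$ for generic
$e\in\fg_{1,-1}$. In the classical case, take for $e$ a sum of root vectors
for the roots $\varepsilon_i-\varepsilon_{k+i}$, $1\le i\le a$. In the
exceptional case, (\ref{Eqn:Swap}) reduces the claim to
$[\fg_{0,-1},e]=\fg_{1,-2}$. This fails only when $e$ is orthogonal to
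$[\fg_{0,-1},B]$ for some nonzero $B\in\fg_{-1,2}$. Such $e$ form a set of
codimension at least $\kappa_0-(r-1)>0$.

Since $\fg_{1,0}\subset\fu\cap x\bar\fq$, an element of $I_x(\delta)$ is
therefore determined by its values at the points with zero
$\fg_{2,-1}$-component. Hence $\delta$ is a sum of roots of
$\fg_{1,-1}\oplus\fg_{1,-2}\oplus\fg_{2,-2}$. By (\ref{Eqn:Theta}) and
(\ref{Eqn:Swap}) we have $\IP{\theta_x(t)}\chi=0$. Thus
\begin{equation}\label{Eqn:chi}
\IP\theta\chi=\IP\delta\chi\le0 .
\end{equation}
Let $\rho_0$ be half the sum of the positive roots of $\fg_{0,0}$, and let
$\mathfrak z\subset\fh^*$ be the orthogonal complement of these roots. The
vectors $\chi$, $\theta_x(t)$, and $\xi-\rho_0$ lie in $\mathfrak z$. Since
$-\theta$ and $x\varpi$ are $\fl$-dominant,
\begin{equation}\label{Eqn:rho0}
\IP\theta{\rho_0}\le0,\qquad
\IP\xi\chi=(t+\tfrac c2)\IP\varpi\chi+\IP{\rho_\fl}{x\varpi}\ge0 .
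\end{equation}

\emph{Case 1: $x$ is not one of the two starred rows of
Table \ref{T:Data}.} We claim that there are one or two vectors
$\eta_i\in\mathfrak z$, orthogonal to $\chi$ and to each other, such that
\begin{equation}\label{Eqn:Split}
\theta_x(t)=\sum p_i\eta_i,\qquad
\xi=\rho_0+\tau\chi+\hf\sum p_i\eta_i,\qquad
\IP\delta{\eta_i}\ge0,\qquad \IP\theta{\eta_i}\ge0 .
\end{equation}
In each of the following situations, the roots of $\fn_x$ pair
nonnegatively with $\eta_i$, and this gives $\IP\delta{\eta_i}\ge0$.
\begin{itemize}
\item In the classical case take $\eta_1=(1^a,0^b\mid(-1)^a,0,\dots,0)$,
$\eta_2=(0^a,1^b\mid0,\dots,0)$, $p_1=p$, and $p_2=q$. The two equalities are
checked in coordinates. The first $k$ coordinates of $\theta$ are
nonnegative and the next $a$ are nonpositive, so $\IP\theta{\eta_i}\ge0$.
\item In the rows where $\theta_x(0)$ is a multiple of $\eta_x$, take
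$\eta_1=\eta_x$ and $p_1=t+1-t_x$. Here $\chi$ and $\eta_x$ span
$\mathfrak z$. The coefficient of $\eta_x$ in $\xi$ is forced by the identity
$\|\xi-\theta_x(t)\|=\|\xi\|$, which holds for all $t$. By (\ref{Eqn:chi}),
$\IP\theta{\eta_x}=2\deg\theta-\IP\theta\chi\ge0$.
\item In the first row for $E_7(2)$ take $\eta_1=(0,1^3,0^3)$,
$\eta_2=(3,1^6)$, $p_1=t+4$, and $p_2=t+5$. Here $\chi,\eta_1,\eta_2$ span
$\mathfrak z$, and the heights of $\eta_1$ and $\eta_2$ are $4$ and $15$.
This gives the formula for $\xi$. The vector $\theta=(\nu_1,\dots,\nu_7)$ is
decreasing, with $\sum\nu_i=3d$ and $0\le\nu_1\le d$, where $d=\deg\theta$.
So $\IP\theta{\eta_1}=\nu_2+\nu_3+\nu_4-d\ge\frac12(3d-\nu_1)-d\ge0$ and
$\IP\theta{\eta_2}=2\nu_1\ge0$.
\end{itemize}

Put $\theta^+=\sum_{p_i>0}p_i\eta_i$ and $\phi=\theta-\theta^+$. The vector
\[
\xi'=\xi-\theta^+=\rho_0+\tau\chi-\hf\sum|p_i|\eta_i
\]
has the same length as $\xi$, and hence as $\xi-\theta=\xi'-\phi$. Therefore
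\[
\|\phi\|^2=2\IP\phi{\xi'}
=2\IP\theta{\rho_0}+2\tau\IP\theta\chi-\sum|p_i|\IP\phi{\eta_i}.
\]
Now $\IP\phi{\eta_i}$ equals $\IP\delta{\eta_i}$ if $p_i>0$, and
$\IP\theta{\eta_i}$ otherwise. Also $\tau\ge0$ by (\ref{Eqn:rho0}). By
(\ref{Eqn:chi})--(\ref{Eqn:Split}) the right side is at most $0$, and so
$\theta=\theta^+$.

Whenever $\eta_2$ is present, it does not have full support, and $p_1>0$
implies $p_2>0$. As $\theta$ has full support, we conclude that $p_1>0$,
that is, $t\ge t_x$, and that $\theta=\theta_x(t)$.

\emph{Case 2: $x$ is a starred row and $t<t_x$.} Since $t>-c/2$, we have
$t=-4$ for $E_6(3)$, and $t\in\{-5,-6\}$ for $E_7(6)$. In these two types
$\|\varpi\|^2=\frac{10}3$ and $4$. We use (\ref{Eqn:Cas}), whose left side is
at least $\frac32$ when $\sigma\neq0$.

If $2t+c=1$, the right side is at most $1$, so $\sigma=0$. In the remaining
case, $E_7(6)$ with $t=-5$, the right side is $d(12-d)/4\le9$, where
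$d=\deg\theta$. If $\mathfrak{so}(10)$ acts nontrivially, the left side is at
least $9$, and equality forces $\theta=[6;1,0^4;0]$. If it acts trivially,
the left side is $j(j+2)/2$ for an integer $j\ge0$. None of the values
$\frac32,4,\frac{15}2$ has the form $d(12-d)/4$, so $j=0$.

Thus $\theta$ is a positive multiple of $\varpi$ or equals $[6;1,0^4;0]$. In
both cases $\IP\theta\chi>0$, contrary to (\ref{Eqn:chi}).

\emph{Case 3: $x$ is a starred row and $t\ge t_x$.} Put
$\zeta=x\xi-\rho_0\in\mathfrak z$, and let $\bar\delta$ be the projection of
$\delta$ to $\mathfrak z$. From $\|x\xi-\delta\|=\|x\xi\|$ and
$\IP\delta{\rho_0}=\IP\theta{\rho_0}\le0$ we get
\begin{equation}\label{Eqn:bar}
\|\bar\delta\|^2\le\|\delta\|^2\le2\IP{\bar\delta}\zeta .
\end{equation}
The roots of $\fg_{1,-1}$ have three projections
$\gamma_1,\gamma_2,\gamma_3$, those of $\fg_{1,-2}$ have one projection
$\gamma_4$, and the root of $\fg_{2,-2}$ is $\gamma_2+\gamma_3$. So
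$\bar\delta=\sum n_i\gamma_i$ with integers $n_i\ge0$. The data are as
follows.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|cc|cc}
i&\gamma_i\text{ in }E_6(3)&-\IP{\gamma_i}\zeta
 &\gamma_i\text{ in }E_7(6)&-\IP{\gamma_i}\zeta\\ \hline
1&(1,0;1,0^3,1)&t+4&(\hf\mid\hf,(-\hf)^4\mid-1)&t+5\\
2&(1,0;0,(\tfrac23)^3,0)&t+3&(\hf\mid-\hf,(\tfrac14)^4\mid-1)&t+\tfrac72\\
3&(0,1;1,(\tfrac13)^3,0)&t+4&(\hf\mid-\hf,(-\tfrac14)^4\mid1)&t+\tfrac{11}2\\
4&(1,0;1,(\tfrac13)^3,0)&2t+9&(\hf\mid-\hf,(-\tfrac14)^4\mid-1)&2t+\tfrac{23}2
\end{array}
\]
For $t\ge-3$ all the numbers $-\IP{\gamma_i}\zeta$ are nonnegative, and
(\ref{Eqn:bar}) gives $\delta=0$.

There remains $E_7(6)$ with $t=-4$, where $2\IP{\bar\delta}\zeta\le n_2$. We
have $\|\gamma_2\|^2=\|\gamma_3\|^2=\frac54$ and
$\IP{\gamma_2}{\gamma_3}=-\frac14$. All other products
$\IP{\gamma_i}{\gamma_j}$ are nonnegative. Hence
\[
n_2\ge\|\bar\delta\|^2\ge\tfrac54(n_2^2+n_3^2)-\hf n_2n_3\ge\tfrac65n_2^2 .
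\]
So $n_2=0$, and (\ref{Eqn:bar}) again gives $\delta=0$.
\end{proof}

\subsection{Special values of the systems of arbitrary order}

\begin{Thm}\label{Thm:Main}
Let $\fq$ be a maximal parabolic subalgebra of quasi-Heisenberg type or,
more generally, let $(\fg,\alpha)$ be classical or one of the types
\eqref{Eqn:List}. Let $s\in\C$ and $\theta\ne0$. Up to equivalence, there is
at most one irreducible conformally invariant system of weight $\theta$ on
$\mathcal L_s$. There is one if and only if the support $J$ of $\theta$ is
connected, contains $\alpha$, and satisfies one of the following
conditions as a marked diagram.
\begin{enumerate}
\item[(I)] $\theta=u\varpi_J$ with $u=c_J-2s>0$, and $J$ and $u$ are as in
(1) or (2) of Theorem \ref{Thm:Scalar}. Here $\varpi_J$ and $c_J$ are
$\varpi$ and $c$ for $(\fg_J,\alpha)$.
\item[(II)] $J$ has type $\mathrm O(k,m)$ or $\mathrm{Sp}(k,m)$, the
parameter $s$ is an integer with $s\le k-1$, and
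\[
\theta=(p^a,q^b\mid(-p)^a,0,\dots,0),\qquad
p=k-s,\quad q=m+b+\epsilon-2s,
\]
where $a,b\ge1$, $a+b=k$, $2a\le m$, and \eqref{Eqn:Adm} holds.
\item[(III)] $s=s_0-n$ and $\theta=\theta_0+n\eta$, where $n\in\Z_{\ge0}$ and
$(J,s_0,\theta_0,\eta)$ is a row of Table \ref{T:Main}.
\end{enumerate}
\end{Thm}

\begin{table}[ht]
\caption{Special Values for Exceptional Diagrams (weights are given by
their coefficients in the simple roots)}\label{T:Main}
\[
\begin{array}{cccc}
\hline
J&s_0&\theta_0&\eta\\ \hline
F_4(4)&3&\eta&(1,2,3,3)\\
E_6(2)&3&\eta&(1,3,2,3,2,1)\\
E_6(3)&3&(1,1,3,3,2,1)&(2,2,5,5,3,1)\\
E_6(3)&3&\eta&(3,3,6,6,4,2)\\
E_7(1)&5&\eta&(3,2,3,4,3,2,1)\\
E_7(2)&3&(1,7,5,9,6,4,2)&(1,4,3,5,3,2,1)\\
E_7(2)&5&\eta&(3,6,6,9,6,4,2)\\
E_7(6)&4&(1,1,2,3,3,3,1)&(1,2,3,5,5,5,2)\\
E_7(6)&4&\eta&(2,3,4,6,6,6,3)\\
E_8(1)&6&\eta&(4,3,5,6,4,3,2,1)\\
E_8(1)&8&\eta&(6,6,9,12,9,6,4,2)\\
E_8(1)&9&\eta&(7,7,11,15,12,9,6,3)\\ \hline
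\end{array}
\]
\end{table}

\begin{proof}
By Proposition \ref{Prop:Dict} we must compute $\mult_t(\theta)$ for $t=-s$.
By Lemmas \ref{Lem:Basic} and \ref{Lem:Supp}, we may assume that $\theta$
has full support and that $t>-c/2$ is real. By
Propositions \ref{Prop:Class} and \ref{Prop:Exc}, the pairs $(t,\theta)$ in
(II) and (III) are exactly the pairs $(t,\theta_x(t))$ with $x$ special and
$t\ge t_x$ an integer. For these, $\mult_t(\theta)\ge1$ by
Lemma \ref{Lem:Summary} and Proposition \ref{Prop:Lower}. The pairs in (I)
have multiplicity one by Theorem \ref{Thm:Scalar} and \cite{Lepowsky}.

Conversely, let $\theta$ be singular at $t$, and let $x$ give a nonzero term
in Proposition \ref{Prop:Upper}. Then $x\varpi$ is $\fl$-dominant by
Lemma \ref{Lem:Dom}. The support of $\eta_x$ consists of the simple roots
that occur in a reduced expression of $x$. It contains the supports of all
roots of $\fn_x$, and hence that of $\theta$. So $\eta_x$ has full support.

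Suppose that $x\varpi=-\varpi$. Then $\theta$ is $(2t+c)\varpi$ plus a sum of
roots of $\fn$. Lemma \ref{Lem:Basic}(2) forces $\theta=(2t+c)\varpi$, and we
are in case (I).

If no such $x$ contributes, then every contributing $x$ is special and $t$
is an integer. By Lemma \ref{Lem:Const}, $\theta=\theta_x(t)$ and $t\ge t_x$.
By Lemma \ref{Lem:Summary} only one $x$ has this property, and its term is
$h_x\dim I_x(0)=1$.
\end{proof}

\begin{Cor}
Under the hypotheses of Theorem \ref{Thm:Main}, let $F$ be the irreducible
finite-dimensional $\fq$-module of highest weight $-s\varpi-\theta$, where
$\theta\neq0$. Then
$\operatorname{Hom}_\fg(\mathcal U(\fg)\otimes_{\mathcal U(\fq)}F,\,M(-s))$
is one-dimensional in cases (I)--(III), and zero otherwise.
\end{Cor}

\begin{proof}
By Frobenius reciprocity its dimension is $\mult_{-s}(\theta)$.
\end{proof}

\begin{Example}
In degree two, the theorem gives the following for $\fq$ of
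quasi-Heisenberg type.
\begin{itemize}
\item $J=A_1$ gives $s=-1$. This is type 2 of \cite{Kubo12}.
\item $J=\mathrm O(1,m)$, which includes $A_3(2)$, gives $s=\frac m2-1$. This
is type 1a.
\item $J=\mathrm O(2,3)$ gives $s=1$, and $J=\mathrm{Sp}(2,m)$ gives
$s=\frac m2+1$. These are types 1b and 3, which were left open in
\cite{Kubo12} and treated in \cite{Kubo14}.
\end{itemize}
An $\Omega_3$ or $\Omega_4$ system has degree three or four, also after the
addition of lower-order terms of the same weight. So it can be conformally
invariant only for a pair $(s,\theta)$ listed in the theorem.
\end{Example}

\begin{Example}
For $E_8(1)$ there are exactly eight families. Their first members have
\[
(s_0,d)=(0,1),\ (3,2),\ (5,3),\ (6,4),\ (\tfrac{15}2,4),\ (8,6),\ (9,7),\
(\tfrac{21}2,8),
\]
where $s_0$ is the special value and $d$ is the degree. For each $n\ge0$,
the family has one member with special value $s_0-n$ and degree $(n+1)d$.
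The first two pairs belong to the $\Omega_1$ and $\Omega_2$ systems of
\cite{Kubo12}.
\end{Example}

\appendix
\section{Miscellaneous Data}\label{S:Data}

This appendix gives coordinates for the exceptional root systems and lists
the candidates. Exponents denote repeated entries.

\medskip
\noindent\S\ $E_7(2)$ and $E_6(2)$.
The root lattice of $E_7$ is the set of $\nu\in\Z^7$ for which
$\deg\nu=\frac13\sum\nu_i$ is an integer. The inner product is
$\IP\nu{\nu'}=\nu\cdot\nu'-\deg\nu\deg\nu'$. The roots of $\fg(1)$ and
$\fg(2)$ are the permutations of $(1^3,0^4)$ and $(1^6,0)$. We have
$\alpha_2=(1^3,0^4)$, and $\alpha_1,\alpha_3,\dots,\alpha_7$ are the vectors
$e_{i+1}-e_i$ in order. For $E_6(2)$ omit the last coordinate.

\medskip
\noindent\S\ $E_6(3)$.
The root lattice is the set of $(u;w)\in\Z^2\times\Z^5$ with
$\sum w_i=2\sum u_i$. The degree is $\sum u_i$, and the inner product is
given by the same formula. The roots of $\fg(1)$ and $\fg(2)$ are obtained
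from $\alpha_3=(1,0;1^2,0^3)$ and $(1,1;1^4,0)$ by permuting each block. The
root $\alpha_1$ is $(-1,1;0^5)$, and $\alpha_2,\alpha_4,\alpha_5,\alpha_6$ are
the vectors $e_{i+1}-e_i$ of the second block.

\medskip
\noindent\S\ $E_8(1)$ and $E_7(1)$.
Use Euclidean coordinates $(z\mid\sigma)$ with $\sigma\in\mathbb R^7$, so
that $\varpi=(2\mid0)$ and $\fl$ has the standard positive roots of $D_7$.
The roots of $\fg(1)$ are $(\frac12\mid\pm\frac12,\dots,\pm\frac12)$ with an
even number of minus signs, and those of $\fg(2)$ are $(1\mid\pm e_i)$. The
roots of $E_7(1)$ are those orthogonal to $(1\mid1,0^6)$. We abbreviate
$[d;\sigma]=(\frac d2\mid-\sigma)$; this vector has degree $d$.

\medskip
\noindent\S\ $E_7(6)$.
Use $(z\mid\sigma\mid j)$ with $\sigma\in\mathbb R^5$ and squared length
$z^2+|\sigma|^2+\frac12j^2$. Then $\varpi=(2\mid0\mid0)$ and
$\alpha_7=(0\mid0\mid2)$. The roots of $\fg(1)$ are
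$(\frac12\mid\pm\frac12,\dots,\pm\frac12\mid\pm1)$ with an even number of
minus signs in the middle block, and those of $\fg(2)$ are
$(1\mid\pm e_i\mid0)$. We abbreviate $[d;\sigma;j]=(\frac d2\mid-\sigma\mid-j)$.

\medskip
\noindent\S\ $F_4(4)$.
Use Bourbaki's coordinates $(z\mid\sigma)$, $\sigma\in\mathbb R^3$, with twice
the Euclidean inner product. Then $\varpi=(1\mid0)$. We abbreviate
$[d;\sigma]=(\frac d2\mid-\sigma)$.

\medskip
The vectors $\eta_x$ with $x\varpi$ $\fl$-dominant are the vectors $\eta$ of
the root lattice such that $-\eta$ is $\fl$-dominant and
$\|\eta\|^2=2\deg\eta$. Solving this equation gives the following counts.
\[
\begin{array}{l|ccccccc}
&F_4(4)&E_6(2)&E_6(3)&E_7(1)&E_7(2)&E_7(6)&E_8(1)\\ \hline
\|\varpi\|^2&2&2&10/3&2&7/2&4&4\\
\text{solutions}&5&5&10&5&10&13&10\\
\text{without full support}&3&3&6&3&6&6&5\\
\eta=2\varpi&1&1&0&1&1&1&1
\end{array}
\]
The remaining twenty solutions are the rows of Table \ref{T:Data}.

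In that table, $\theta_x(0)$ is the sum of the roots of $\fn_x$, and $r$ is
the number of roots of $\fg_{1,-2}$. For such a root $\beta$, the number
$\kappa_0$ counts the roots $\gamma$ of $\fg_{1,-1}$ for which
$\beta-\gamma$ is a root; it does not depend on $\beta$. The column
$\fg^\chi$ lists the marked components. In the $D_5(3)$ row of $E_7(6)$ there
is also an unmarked component $A_1$.

\begin{table}[ht]
\caption{Candidates (Exceptional Cases)}\label{T:Data}
\footnotesize
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{lllcccccc}
\hline
\text{Type}&\eta_x&\theta_x(0)&d_x(t)&r&\kappa_0&\fg^\chi&h_x&t_x\\ \hline
F_4(4)&[3;(\hf)^3]&4\eta_x&3t+12&1&3&B_3(3)&1&-3\\ \hline
E_6(2)&(2^3,1^3)&4\eta_x&3t+12&1&9&A_5(3)&1&-3\\ \hline
E_6(3)&(2,2;3,2,1^3)&(7,7;11,5,4^3)&4t+14&2&3&A_4(2)&0&\\
&(3,1;2^3,1^2)&(11,2;6^3,4^2)&4t+13&3&4&A_4(2)&0&\\
\hfill *&(3,2;3,2^3,1)&(11,7;11,7^3,4)&5t+18&3&4&A_1+A_4(1,4)&1&-3\\
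&(3,3;3^2,2^3)&4\eta_x&6t+24&2&6&D_5(3)&1&-3\\ \hline
E_7(1)&[3;\tfrac32,(\hf)^5,-\hf]&6\eta_x&3t+18&1&15&D_6(6)&1&-5\\ \hline
E_7(2)&(3,2^3,1^3)&(15,9^3,5^3)&4t+19&3&7&A_1+A_5(3)&1&-3\\
&(3^2,2^4,1)&(16^2,11^4,5)&5t+27&4&7&A_1+D_5(2)&0&\\
&(3^4,2^3)&6\eta_x&6t+36&4&9&D_6(3)&1&-5\\ \hline
E_7(6)&[4;1^4,0;0]&[18;4^4,3;0]&4t+18&2&4&A_5(2)&0&\\
&[4;1^2,0^3;2]&[16;3^2,0^3;12]&4t+16&4&6&A_5(2)&0&\\
\hfill *&[5;\tfrac32,(\hf)^4;1]&[23;\tfrac{13}2,(\tfrac52)^4;5]&5t+23&4&5
 &A_1+A_5(1,5)&1&-4\\
&[6;1^3,0^2;0]&5\eta_x&6t+30&4&6&D_5(3)&1&-4\\
\hfill\dagger&[6;1,0^4;2]&[34;1,0^4;16]&6t+34&&&&0&\\
\hfill\dagger&[7;(\hf)^5;1]&[40;2^5;10]&7t+40&&&&0&\\ \hline
E_8(1)&[4;1^4,0^3]&7\eta_x&4t+28&4&12&A_7(4)&1&-6\\
&[5;\tfrac32,(\hf)^6]&[41;\tfrac{27}2,(\tfrac72)^6]&5t+41&6&11&A_1+E_6(2)&0&\\
&[6;1^3,0^4]&9\eta_x&6t+54&8&12&D_7(3)&1&-8\\
&[7;(\hf)^7]&10\eta_x&7t+70&7&15&E_7(2)&1&-9\\ \hline
\end{array}
\]
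\end{table}

As an illustration we work out the last row. There
$x\varpi=(-\frac32\mid(\frac12)^7)$. A root of $\fg(1)$ with $i$ minus signs
has product $1-\frac i2$ with $x\varpi$. So $\fg_{1,-1}$ has the $35$ roots
with four minus signs, and $\fg_{1,-2}$ has the $7$ roots with six. The roots
of $\fg_{2,-1}$ are $(1\mid e_i)$, and those of $\fg_{2,-2}$ are
$(1\mid-e_i)$. The sum of all these roots is $(35\mid(-5)^7)=10\eta_x$. One
passes from six minus signs to four in $\kappa_0=\binom62=15$ ways. Finally,
$\fg^\chi$ has $42+2(35+7)=126$ roots and its unmarked nodes form $A_6$, so
it has type $E_7(2)$.

\end{document}
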